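\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Fr}{F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Len}{\mathcal L}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{On a conjecture of Garc\'ia-S\'anchez and O'Neill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A numerical semigroup can usually be written in many ways as an irredundant intersection of irreducible numerical semigroups. Garc\'ia-S\'anchez and O'Neill conjectured that the lengths of these decompositions always form an interval, and proved it for multiplicity at most six. We prove the conjecture. The proof applies to all cofinite submonoids of any submonoid of $\N^d$. We then show that every interval $[a,b]$ with $2\le a\le b$ is the set of lengths of infinitely many numerical semigroups, which completes the description of the sets that occur. For the ordinary semigroup of multiplicity $m$, the lengths fill the interval from $\frac12\log_2m+O(1)$ to $\lfloor m/2\rfloor$.
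\end{abstract}

\maketitle

\section{Motivation}

Delgado~\cite{delgado} showed that every integer is the Eliahou number of infinitely many numerical semigroups. His semigroups are given by a short pattern of generators together with all integers from some point on, and are displayed in tables whose columns are the classes modulo the multiplicity. One modification of the table changes the invariant by exactly one, so that no value is skipped. Another inserts columns without changing the invariant, so that each value is repeated. The family of Section~\ref{sec:family} follows a similar scheme for a different invariant.

Every numerical semigroup $S\ne\N$ is a finite intersection of irreducible numerical semigroups; see Rosales and Branco~\cite{RB} or the book~\cite{NSbook}. Irredundant intersections for the same $S$ may have different numbers of components. Let $\Len(S)$ be the set of these numbers.

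Delgado, Garc\'ia-S\'anchez and Rosales~\cite{problems} asked whether $\min\Len(S)$ is bounded, and Bogart and Seyed Fakhari~\cite{BF} showed that it is not. Garc\'ia-S\'anchez~\cite{GS} proved that, for each $n\ge2$, the union of the sets $\Len(S)$ containing $n$ consists of all integers greater than one. For the individual sets there is the following conjecture of Garc\'ia-S\'anchez and O'Neill~\cite{GSO}.

\begin{conjecture}\label{conj}
For every numerical semigroup $S\neq\N$, the set $\Len(S)$ is an interval.
\end{conjecture}

They proved it for multiplicity at most six. For a family with unbounded minimum length they also constructed decompositions whose lengths fill a large interval. To our knowledge these are the strongest results available.

We prove Conjecture~\ref{conj} and determine all the sets $\Len(S)$. An irreducible semigroup is determined by its Frobenius number $f$ and its pattern of elements below $f/2$. Changing this pattern one element at a time, we pass from any decomposition to any other without ever increasing the length by more than one. Two modifications of a table, analogous to Delgado's, then produce all the intervals. We use his notation, but none of his theorems.

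\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology and recalls how irreducible semigroups are built. The conjecture is proved in Section~\ref{sec:interval} (Theorem~\ref{th:interval}). In Section~\ref{sec:family} we realize every interval $[a,b]$, $2\le a\le b$, infinitely often (Theorem~\ref{th:family}). Section~\ref{sec:ordinary} treats the ordinary semigroups (Theorem~\ref{th:ordinary}). An appendix discusses the multiplicity needed to realize a given interval.

\section{Distinguished gaps and a convenient completion}\label{sec:prelim}

For numerical semigroups the contents of this section are classical; see~\cite{RB,NSbook}. For cofinite submonoids of $\N^d$, irreducibility is studied in~\cite{CFPU}. We give proofs because our setting is slightly wider.

\subsection{Terminology and notation}
We write $\N$ for the set of non-negative integers and $[a,b]$ for an interval of integers. As in~\cite{delgado}, $\langle X\rangle_t$ is the smallest numerical semigroup containing the set $X$ and all integers greater than or equal to $t$.

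Fix a submonoid $M$ of $\N^d$. An \emph{$M$-semigroup} is a submonoid $S$ of $M$ with $M\setminus S$ finite. Numerical semigroups are the case $M=\N$. Let $\prec$ be the lexicographic order of $\Z^d$. It is a total order compatible with addition, and $0\prec x$ for every non-zero $x\in M$.

The elements of $M\setminus S$ are the \emph{gaps} of $S$. A gap $h$ is \emph{special} if $S\cup\{h\}$ is a monoid, that is, if $2h\in S$ and $h+s\in S$ for every non-zero $s\in S$. The set of special gaps is denoted $\SG(S)$.

An $M$-semigroup $T\ne M$ is \emph{irreducible} if it is not the intersection of two $M$-semigroups properly containing it. A \emph{decomposition} of $S\ne M$ is a finite set of irreducible $M$-semigroups whose intersection is $S$ and from which no member can be removed without enlarging the intersection. Its cardinality is its \emph{length}, and $\Len(S)$ is the set of lengths of the decompositions of $S$.

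\subsection{Special gaps}

\begin{lemma}\label{lem:special}
Let $S\subsetneq R$ be $M$-semigroups. The $\prec$-largest element $h$ of $R\setminus S$ is a special gap of $S$. In particular, one can pass from $S$ to $R$ through $M$-semigroups by adding one element at a time.
\end{lemma}
\begin{proof}
The elements $2h$ and $h+s$, for non-zero $s\in S$, lie in $R$ and are larger than $h$. Hence they lie in $S$. The second assertion follows by induction on $|R\setminus S|$.
\end{proof}

\begin{corollary}\label{cor:cover}
A family of $M$-semigroups containing $S$ has intersection $S$ if and only if each special gap of $S$ is omitted by some member. Every decomposition of $S$ has length at most $|\SG(S)|$.
\end{corollary}
\begin{proof}
If the intersection is larger than $S$, it contains a special gap by Lemma~\ref{lem:special}. The converse is clear. Consequently each member of a decomposition omits a special gap that no other member omits.
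\end{proof}

\subsection{The completion at a gap}
Let $f$ be a gap of an $M$-semigroup $R$. The \emph{completion of $R$ at $f$} is
\begin{equation}\label{eq:completion}
R^f=R\ \cup\ \{y\in M\mid f-y\notin M\}\ \cup\ \{y\in M\mid 2y\succ f \text{ and } f-y\notin R\}.
\end{equation}

\begin{lemma}\label{lem:completion}
The set $R^f$ is an irreducible $M$-semigroup that omits $f$. If $y$ is a gap of $R^f$, then $f-y\in M$, and either $f-y\in R^f$ or $2y=f$.
\end{lemma}
\begin{proof}
Call $A$ and $B$ the second and third sets in~\eqref{eq:completion}. Clearly $A+M\subseteq A$. If $y,y'\in B$, then $y+y'\succ f$, so $y+y'\in A$. If $y\in B$ and $r\in R$, then $f-y-r\notin R$, since otherwise $f-y\in R$; thus $y+r\in B$. So $R^f$ is an $M$-semigroup. It omits $f$ because $f\notin R$ and $0\in R$.

Let $y$ be a gap of $R^f$. As $y\notin A$, we have $f-y\in M$. If $2y\succ f$, then $f-y\in R$, because $y\notin B$. If $2y\prec f$, then $f-y\in B$, because $y\notin R$. This proves the last assertion. It implies that every $M$-semigroup properly containing $R^f$ contains $f$, so $R^f$ is irreducible.
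\end{proof}

\begin{lemma}\label{lem:irreducible}
An irreducible $M$-semigroup $T$ has exactly one special gap $f$, and $T=T^f$.
\end{lemma}
\begin{proof}
There is a special gap $f$, by Lemma~\ref{lem:special} applied to $T\subsetneq M$. A second one, $h$, would give $T=(T\cup\{f\})\cap(T\cup\{h\})$. If $T\ne T^f$, then $T^f$ would contain a special gap of $T$, necessarily different from $f$.
\end{proof}

We denote this gap by $\Fr(T)$. For $M=\N$ it is the Frobenius number of $T$. By Lemma~\ref{lem:completion},
\begin{equation}\label{eq:dual}
\Fr(T)-y\in M\quad\text{for every gap $y$ of $T$},\qquad\text{and}\qquad \Fr(T)-y\in T\quad\text{if moreover } 2y\ne\Fr(T).
\end{equation}

\section{Every set of lengths is an interval}\label{sec:interval}

Throughout this section $S\ne M$ is a fixed $M$-semigroup. By a \emph{component} we mean any irreducible $M$-semigroup containing $S$.

\subsection{Defining the steps}
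For a component $T$, let
$$X(T)=\SG(S)\setminus T.$$
By Corollary~\ref{cor:cover}, the decompositions of $S$ are the minimal families of components whose sets $X(T)$ cover $\SG(S)$.

For components $T$ and $T'$, we say that $T\to T'$ is a \emph{step} if
$$|X(T)\setminus X(T')|\le1.$$
This relation is not symmetric, since $T'$ may omit many special gaps that $T$ contains. We write $T\rightsquigarrow T'$ if a finite, possibly empty, sequence of steps leads from $T$ to $T'$.

\subsection{Changing the pattern}
The exchange of $x$ and $f-x$ in the next proof is the one used by Blanco and Rosales~\cite{BR} to arrange the irreducible numerical semigroups with Frobenius number $f$ in a tree.

\begin{lemma}\label{lem:pattern}
Let $T$ be a component and let $f=\Fr(T)$. Then $T\rightsquigarrow S^f$ and $S^f\rightsquigarrow T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:special} there are $M$-semigroups $S=R_0\subset R_1\subset\dots\subset R_n=T$ with $R_{i+1}=R_i\cup\{x_i\}$. All of them omit $f$. Their completions at $f$ are components, the first being $S^f$ and the last being $T$. From~\eqref{eq:completion} we read off
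$$R_{i+1}^f\setminus R_i^f\subseteq\{x_i\}\qquad\text{and}\qquad R_i^f\setminus R_{i+1}^f\subseteq\{f-x_i\}.$$
Hence both $R_i^f\to R_{i+1}^f$ and $R_{i+1}^f\to R_i^f$ are steps.
\end{proof}

\subsection{Raising the Frobenius element}

\begin{lemma}\label{lem:omitted}
Let $f$ be a gap and $h$ a special gap of $S$. Then $h\in X(S^f)$ if and only if either $h=f$, or $f-h\in M$ and $2h\preceq f$.
\end{lemma}
\begin{proof}
By~\eqref{eq:completion}, we have $h\notin S^f$ exactly when $f-h\in M$ and, in addition, $2h\preceq f$ or $f-h\in S$. Since $h$ is special and $f\notin S$, the condition $f-h\in S$ is equivalent to $h=f$.
\end{proof}

\begin{corollary}\label{cor:raise}
If $f$ and $f'$ are gaps of $S$ with $f'-f\in M$, then $S^f\to S^{f'}$ is a step.
\end{corollary}
\begin{proof}
If $f-h\in M$ and $2h\preceq f$, then $f'-h\in M$ and $2h\preceq f'$. So $X(S^f)\setminus X(S^{f'})\subseteq\{f\}$.
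\end{proof}

We record another consequence for later use.

\begin{corollary}\label{cor:max}
Let $S$ be a numerical semigroup such that $2h$ exceeds every gap of $S$, for each $h\in\SG(S)$. Then $X(S^h)=\{h\}$ for each such $h$, and $\max\Len(S)=|\SG(S)|$.
\end{corollary}
\begin{proof}
The first assertion is Lemma~\ref{lem:omitted}. It shows that the $S^h$ form a decomposition, whose length is the largest possible by Corollary~\ref{cor:cover}.
\end{proof}

\subsection{From one decomposition to another}

\begin{proposition}\label{prop:reach}
Let $\D^*$ be a decomposition of $S$. For every component $T$ there is $T^*\in\D^*$ with $T\rightsquigarrow T^*$.
\end{proposition}
\begin{proof}
The element $f=\Fr(T)$ is a gap of $S$, so some $T^*\in\D^*$ omits it. Then $f^*=\Fr(T^*)$ is a gap of $S$, and $f^*-f\in M$ by~\eqref{eq:dual}. Lemma~\ref{lem:pattern} and Corollary~\ref{cor:raise} give
$$T\rightsquigarrow S^f\to S^{f^*}\rightsquigarrow T^*.\qedhere$$
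\end{proof}

\begin{proposition}\label{prop:path}
Let $\D$ and $\D^*$ be decompositions of $S$. There are decompositions $\D=\D_0,\D_1,\dots,\D_n=\D^*$ of $S$ such that $|\D_{i+1}|\le|\D_i|+1$ for every $i<n$.
\end{proposition}
\begin{proof}
For a component $T$, let $\delta(T)$ be the least number of steps leading from $T$ to a member of $\D^*$. It is finite by Proposition~\ref{prop:reach}, and it vanishes exactly on $\D^*$. We argue by induction on $\delta(\D)=\sum_{T\in\D}\delta(T)$.

If $\delta(\D)=0$, then $\D\subseteq\D^*$. As no member of $\D^*$ can be removed, $\D=\D^*$.

Otherwise, choose $T\in\D$ with $\delta(T)>0$ and a step $T\to T'$ with $\delta(T')<\delta(T)$. Replace $T$ by $T'$. At most one special gap is now omitted by no member of the family. If there is one, adjoin a member of $\D^*$ that omits it. The family obtained has intersection $S$, by Corollary~\ref{cor:cover}, so it contains a decomposition $\D_1$. We have $|\D_1|\le|\D|+1$. Also $\delta(\D_1)<\delta(\D)$, because the adjoined member contributes zero. The induction hypothesis applies to $\D_1$.
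\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{th:interval}
Let $M$ be a submonoid of $\N^d$ and let $S\ne M$ be an $M$-semigroup. Then $\Len(S)$ is a finite non-empty interval. In particular, Conjecture~\ref{conj} is true.
\end{theorem}
\begin{proof}
The components $S^h$, $h\in\SG(S)$, have intersection $S$, so $\Len(S)$ is non-empty. It is finite by Corollary~\ref{cor:cover}. Apply Proposition~\ref{prop:path} with $\D$ of minimum length and $\D^*$ of maximum length. A sequence of integers that never increases by more than one, and goes from $|\D|$ to $|\D^*|$, takes all the values in between.
\end{proof}

Taking $M=\N^d$ gives the result for generalized numerical semigroups. Taking $M=\{0\}\cup[m,\infty)$ gives it for decompositions in which all semigroups are required to have multiplicity $m$ and irreducibility is understood within that class.

\section{Every interval $[a,b]$ with $a\ge2$ is the set of lengths of infinitely many numerical semigroups}\label{sec:family}

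From now on $M=\N$. In this section $a\ge2$, $\tau\ge0$ and $j\ge0$ are integers.

\subsection{Defining the numerical semigroup $S^{(j)}(a,\tau)$}
Put $m=2a+6\tau+j$ and consider the sets
$$G=\{m+1,m+3,\dots,m+2\tau-1\},\qquad B=[m+2\tau,\,2m-a-1],\qquad E=[2m-a,\,2m-1].$$
They have $\tau$, $a+4\tau+j$ and $a$ elements, respectively. Define
$$S^{(j)}(a,\tau)=\{0\}\cup\bigl([m,\infty)\setminus(G\cup E)\bigr).$$
This is a numerical semigroup, since it contains all integers from $2m$ on. Its multiplicity is $m$ and its Frobenius number is $F=2m-1$. We abbreviate it to $S$.

Table~\ref{table:picture} displays an example in the manner of~\cite{delgado}. The middle row consists of $\tau$ pairs of columns, each with one gap, then the full block $B$, and finally the $a$ gaps of $E$. We shall see that a further pair raises the maximum length by one, whereas further columns in $B$ have no effect.

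\begin{table}[ht]
$\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
\mathbf{20}&\mathbf{21}&\mathbf{22}&\mathbf{23}&\mathbf{24}&\mathbf{25}&\mathbf{26}&\mathbf{27}&\mathbf{28}&\mathbf{29}\\ \hline
\mathbf{10}&\underline{11}&\mathbf{12}&\mathbf{13}&\mathbf{14}&\mathbf{15}&\mathbf{16}&\mathbf{17}&\underline{18}&\underline{19}\\ \hline
\mathbf{0}&1&2&3&4&5&6&7&8&9\\ \hline
\end{array}$
\medskip
\caption{The semigroup $S^{(0)}(2,1)$, with elements in bold and special gaps underlined.}
\label{table:picture}
\end{table}

\subsection{The special gaps of $S^{(j)}(a,\tau)$}

\begin{lemma}\label{lem:SG}
$\SG(S)=G\cup E$.
\end{lemma}
\begin{proof}
Every gap larger than $m$ is special. Suppose that $h<m$ is special. From $2h\in S$ we get $h\ge m/2\ge a$, so that $m\le F-h<2m-a$. Moreover $F-h\notin S$, because $h$ is special and $F\notin S$. Hence $F-h\in G$, and $F-h-1$ is a non-zero element of $S$. Adding $h$ gives $F-1\in S$. This is false, since $a\ge2$.
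\end{proof}

\begin{corollary}\label{cor:maxfamily}
$\max\Len(S)=a+\tau$.
\end{corollary}
\begin{proof}
All the special gaps exceed $m$, so Corollary~\ref{cor:max} applies.
\end{proof}

\subsection{The shortest decompositions of $S^{(j)}(a,\tau)$}

\begin{lemma}\label{lem:lower}
An irreducible numerical semigroup $T\supseteq S$ omits at most one element of $E$.
\end{lemma}
\begin{proof}
Let $f=\Fr(T)$, and suppose that $T$ omits some $h\in E$ with $h<f$. As $f$ is a gap of $S$, it lies in $E$. By~\eqref{eq:dual}, $T$ contains $u=f-h$, and $1\le u<a$. The block $B$ consists of at least $a$ consecutive elements of $S$, all smaller than $f$. One of them is congruent to $f$ modulo $u$, whence $f\in T$, a contradiction. So $f$ is the only element of $E$ that $T$ can omit.
\end{proof}

\begin{lemma}\label{lem:upper}
Some irreducible numerical semigroup $T\supseteq S$ omits all of $G\cup\{F\}$.
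\end{lemma}
\begin{proof}
Let $U=F-G=\{m-2,m-4,\dots,m-2\tau\}$ and $R=\langle S\cup U\rangle_{2m}$. We claim that $F\notin R$. Otherwise $F=s+u_1+\dots+u_n$, with $s\in S$, $u_i\in U$ and $n\ge1$. If $n=1$, then $s\in G$. If $n=2$, then $3\le s\le4\tau-1<m$. If $n\ge3$, then $F\ge3(m-2\tau)\ge2m$. Each case is impossible.

Take $T=R^F$. It omits $F$, and it omits each $h\in G$ because it contains $F-h$.
\end{proof}

\begin{theorem}\label{th:family}
For all $a\ge2$ and $\tau,j\ge0$,
$$\Len\bigl(S^{(j)}(a,\tau)\bigr)=[a,\,a+\tau].$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}, at least $a$ components are needed. The semigroup of Lemma~\ref{lem:upper} and the $a-1$ semigroups $S^h$, $h\in E\setminus\{F\}$, together omit every special gap. So the minimum length is $a$. Now use Corollary~\ref{cor:maxfamily} and Theorem~\ref{th:interval}.
\end{proof}

\begin{corollary}\label{cor:classification}
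The sets of lengths of numerical semigroups are exactly $\{1\}$ and the intervals $[a,b]$ with $2\le a\le b$. Each of them occurs infinitely often.
\end{corollary}
\begin{proof}
If $1\in\Len(S)$, then $S$ is irreducible and $\Len(S)=\{1\}$. There are infinitely many irreducible numerical semigroups. For the other intervals, take $\tau=b-a$ and let $j$ vary.
\end{proof}

\subsection{A table with numbers related to $S^{(j)}(a,\tau)$}
Table~\ref{table:examples} lists a few members of the family.

\begin{table}[ht]
$\begin{array}{|l|c|c|c|c|}
\hline
\text{Semigroup}&m&\text{special gaps}&\Len&\text{genus}\\ \hline\hline
S^{(0)}(2,0)&4&6,7&\{2\}&5\\ \hline
S^{(0)}(3,0)&6&9,10,11&\{3\}&8\\ \hline
S^{(0)}(2,1)&10&11,18,19&[2,3]&12\\ \hline
S^{(0)}(2,2)&16&17,19,30,31&[2,4]&19\\ \hline
S^{(0)}(3,2)&18&19,21,33,34,35&[3,5]&22\\ \hline
S^{(5)}(3,2)&23&24,26,43,44,45&[3,5]&27\\ \hline
\end{array}$
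\medskip
\caption{Some semigroups $S^{(j)}(a,\tau)$.}
\label{table:examples}
\end{table}

\begin{example}
For the semigroup $S$ of Table~\ref{table:picture}, the two lengths are attained by
$$S=S^{11}\cap S^{18}\cap S^{19}=S^{18}\cap\bigl(\langle S\cup\{8\}\rangle_{20}\bigr)^{19}.$$
\end{example}

\section{The lengths of an ordinary semigroup range from about $\frac12\log_2m$ to $\lfloor m/2\rfloor$}\label{sec:ordinary}

Let $m\ge4$ and $O_m=\{0\}\cup[m,\infty)$. Throughout this section, $k$ is the least integer with $4^k\ge m$. The special gaps of $O_m$ are the integers $h$ with $m/2\le h<m$, so Corollary~\ref{cor:max} gives $\max\Len(O_m)=\lfloor m/2\rfloor$. It remains to estimate the minimum.

\subsection{A short decomposition}
Most gaps are dealt with by powers of two. For the others we use a truncated semigroup in which the sums of $s$ generators occupy a column depending on $s$, and return to the first of these columns only after the point of truncation.

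\begin{proposition}\label{prop:short}
$\min\Len(O_m)\le k+2$.
\end{proposition}
\begin{proof}
It suffices to give at most $k+2$ irreducible semigroups containing $O_m$ that together omit all of $[1,m-1]$.

For each $i<k$ that is the $2$-adic valuation of some element of $[1,m-1]$, let $f_i$ be the largest such element. The completion of $\langle2^{i+1}\rangle_m$ at $f_i$ omits every $h<m$ of valuation $i$, since it contains $f_i-h$.

Only the multiples of $L=2^k$ are left. If there are any, let $h_0$ be the largest one below $m$. It is omitted by $O_m^{h_0}$. If $h_0\ge2L$, put $f=h_0-1$ and
$$R=\langle L-1,\,2L-1,\,\dots,\,h_0-L-1\rangle_m.$$
A sum of $s$ of the listed generators is congruent to $-s$ modulo $L$. If it equals $f$, then $s\equiv1\pmod L$ and $s\ne1$. It follows that $f\ge(L+1)(L-1)\ge m-1$, whereas $f\le m-2$. Thus $f$ is a gap of $R$. For each multiple $h$ of $L$ with $L\le h<h_0$, the difference $f-h$ is one of the listed generators. So $R^f$ omits all these multiples.
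\end{proof}

\subsection{A lower bound}
The following lemma is a form of a theorem of Crittenden and Vanden Eynden~\cite{CV}. The short proof by exponential sums follows Z.-W. Sun~\cite{Sun}.

\begin{lemma}\label{lem:covering}
If none of the residue classes $f_i+g_i\Z$, $1\le i\le n$, contains $0$, then their union does not contain $2^n$ consecutive integers.
\end{lemma}
\begin{proof}
Put $\zeta_i=\exp(2\pi\sqrt{-1}/g_i)$ and $\psi(x)=\prod_{i=1}^n(1-\zeta_i^{\,x-f_i})$ for $x\in\Z$. The zeros of $\psi$ are the elements of the union. Expanding, $\psi$ is a linear combination of at most $2^n$ functions $x\mapsto\lambda^x$, with distinct non-zero $\lambda$. If it vanished at $2^n$ consecutive integers, all the coefficients would vanish, by Vandermonde's determinant. But $\psi(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $w=\lfloor\sqrt m\rfloor$ and let $T\supseteq O_m$ be irreducible. The elements of $[m-w,m-1]$ omitted by $T$ lie in a residue class that does not contain $0$.
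\end{lemma}
\begin{proof}
Let $f=\Fr(T)$, so that $1\le f<m$. If no element of the interval other than $f$ is omitted, take the class $f+m\Z$.

Otherwise, let $u_1,\dots,u_r$ be the differences $f-h$, where $h\ne f$ runs over the omitted elements of the interval. Since $h\ge m-w\ge m/2>f/2$, these differences lie in $T$ by~\eqref{eq:dual}. Also $1\le u_i\le w-1$ and $f\ge m-w$. Let $g$ be their greatest common divisor. All the omitted elements lie in $f+g\Z$, and we show that $g$ does not divide $f$.

Suppose that it does. The $u_i$ generate the group $g\Z/u_1\Z$, whose order is at most $w-1$. Every element of this group is therefore a sum of fewer than $w-1$ of the $u_i$, repetitions allowed. So there is $s\in T$ with $s\equiv f\pmod{u_1}$ and
$$s\le(w-1)^2\le m-w\le f.$$
Adding a multiple of $u_1$ to $s$ gives $f\in T$, a contradiction.
\end{proof}

\begin{theorem}\label{th:ordinary}
Let $m\ge4$ and $k=\lceil\frac12\log_2m\rceil$. Then $\Len(O_m)=[\ell,\lfloor m/2\rfloor]$ for some $\ell$ with $k\le\ell\le k+2$.
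\end{theorem}
\begin{proof}
Consider a decomposition of length $n$. By Lemma~\ref{lem:window}, the $w$ consecutive integers of $[m-w,m-1]$ are covered by $n$ residue classes avoiding $0$. Lemma~\ref{lem:covering} gives $w<2^n$. Hence $\sqrt m<w+1\le2^n$, and $n\ge k$. Proposition~\ref{prop:short}, Corollary~\ref{cor:max} and Theorem~\ref{th:interval} complete the proof.
\end{proof}

\appendix

\section{A remark concerning the multiplicity}

For $2\le a\le b$, let $\mu(a,b)$ be the least multiplicity of a numerical semigroup with set of lengths $[a,b]$. Our family is economical up to a constant factor.

\begin{proposition}
$b+1\le\mu(a,b)\le6b-4a$.
\end{proposition}
\begin{proof}
The upper bound is the multiplicity of $S^{(0)}(a,b-a)$. In a semigroup of multiplicity $m$, a special gap $h$ satisfies $h+m\in S$, so it is the largest gap in its class modulo $m$. There are thus at most $m-1$ special gaps, and Corollary~\ref{cor:cover} gives $b\le m-1$.
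\end{proof}

We leave two finer points open.

\begin{question}
What is the exact value of $\mu(a,b)$?
\end{question}

\begin{question}
Given $m$, which of the three values allowed by Theorem~\ref{th:ordinary} is $\min\Len(O_m)$?
\end{question}

\end{document}
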